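\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\PC}{\mathrm{PC}(\mathrm{TeamLTL})}
\newcommand{\MC}{\mathrm{MC}(\mathrm{TeamCTL})}
\newcommand{\QBF}{\mathsf{QBF}\text{-}\mathsf{VAL}}
\newcommand{\chk}{\mathtt{chk}}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\problemdef}[3]{%
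\begin{center}\begin{tabular}{rp{11.5cm}}\toprule
\textbf{Problem}:& #1\\ \textbf{Input}:& #2\\ \textbf{Question}:& #3\\
\bottomrule\end{tabular}\end{center}}

\title{Path Checking for Synchronous TeamLTL\\ with One Trace per Clause}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krebs, Meier, Virtema, and Zimmermann
that path checking for LTL with synchronous team semantics is PSPACE-complete.
The new part is the lower bound. Each clause of a quantified Boolean formula
becomes one trace of period two, the quantifiers become the operators
``eventually'' and ``globally'', and the parity of the current time serves as a
truth value. No auxiliary traces or propositions are needed, and correctness is
a single induction that treats both quantifiers at once.

The same reduction applies to CTL with team semantics. Together with a
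reachability argument, it reproves that model checking for that logic is
PSPACE-complete.
\end{abstract}

\section{Introduction}

Many requirements on a system, in particular those about information flow,
compare several of its executions. Such requirements are known as
\emph{hyperproperties}~\cite{CS10}. A basic verification task is to take finitely
many executions, each given by a prefix and a loop, and to decide whether they
jointly meet a specification. This task is called \emph{path checking}.

\paragraph*{Team Semantics}
Krebs, Meier, Virtema, and Zimmermann~\cite{KMVZ18,KMVZ24} specify
hyperproperties by evaluating LTL-formulae on sets of traces, called
\emph{teams}. In their logic TeamLTL, a temporal operator advances all traces by
the same amount, and a disjunction distributes the traces between its two sides.
Their main technical result is that path checking for TeamLTL is
$\PSPACE$-complete. Nearly all of the work in their proof lies in the lower bound.

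\paragraph*{Our Contribution}
We prove this result (Theorem~\ref{thm:main}) by a simpler reduction. Take a
quantified Boolean formula whose matrix is in conjunctive normal form. For each
clause, form the trace that shows the negatively occurring variables at even
times and the positively occurring variables at odd times. Then translate the
quantifier prefix according to the pattern
\[
 \exists x_1\forall x_2\exists x_3\forall x_4
 \quad\longmapsto\quad
 \F(x_1\lor\G(x_2\lor\F(x_3\lor\G(x_4\lor\bot)))).
\]
This is the whole construction. The $i$-th temporal operator picks a time, whose
parity is the value of $x_i$. The disjunct $x_i$ removes the clauses satisfied by
that value. The final $\bot$ demands that no clause is left.

Figure~\ref{fig:overview} compares the two reductions. Ours also shows that
hardness holds already for traces of period two and formulae that use only
$\lor$, $\F$, and $\G$. For the upper bound we keep the recursive evaluation
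of~\cite{KMVZ24}, with a pigeonhole bound in place of its calculation with
prefix lengths and common periods. The only external result used in the proof of
Theorem~\ref{thm:main} is the $\PSPACE$-hardness of evaluating quantified Boolean
formulae.

That proof is complete at the end of Section~\ref{sec:ltl}.
Sections~\ref{sec:ctlsem} and~\ref{sec:ctl} give a by-product: the same
construction replaces the separate reduction used in~\cite{KMV15,KMVZ24} for the
branching-time logic TeamCTL.

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}\toprule
 & Krebs et al.~\cite{KMVZ24} & Lemma~\ref{lem:hard}\\\midrule
kinds of traces & three & one\\
number of traces & $3m+2n+u$ & $m$\\
periods & $3$ and $6$ & $2$\\
propositions & $2n+m+2$ & $n$\\
matrix & $\bigvee_i\F x_i\lor\bigvee_j\F c_j$ & $\bot$\\
$\exists x_i$ & $(\F q_i)\lor\psi$ & $\F(x_i\lor\psi)$\\
$\forall x_i$ & $\bigl(\$\lor(\lnot q_i\U q_i)\lor\F(\#\land\X\psi)\bigr)\U\#$
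 & $\G(x_i\lor\psi)$\\\bottomrule
\end{tabular}
\caption{The two reductions on an instance with $m$ clauses of three literals
and $n$ variables, $u$ of them universal. Here $\psi$ is the translation of the
remainder of the instance.}\label{fig:overview}
\end{figure}

\paragraph*{Prior Work}
The theorem first appeared in~\cite{KMVZ18}, and~\cite{KMVZ24} gives its proof in
full. We know of no other proof. That proof stores an assignment in the team by
keeping one of two traces per variable. A further trace with marker propositions
drives each universal variable through both values, and three traces per clause
test the stored assignment at the end. Its verification has to determine, at each
split, where every kind of trace can go. We use each truth value at the moment it
is chosen, so no assignment is stored and none of these gadgets is needed. We do
retain one idea from that proof: the sign of a literal is expressed by the time
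at which its variable appears.

\paragraph*{Related Work on Team Logics}
The idea of using one team member per clause and one disjunct per variable occurs
in the proof by Ebbing and Lohmann~\cite{EL12} that model checking for modal
dependence logic is NP-hard. There, dependence atoms keep the truth values
consistent. We observe that the common clock does this for free, and that nesting
the disjuncts under $\F$ and $\G$ gives quantifier alternation. For propositional
team logic, $\PSPACE$-hardness of model checking is known in the presence of the
contradictory negation (see~\cite{HKVV18}), which TeamLTL lacks. Using a
disjunction to filter a team, as in Proposition~\ref{prop:filter}, is a standard
device; see, e.g., the connective $\hookrightarrow$ in~\cite{Luck20}.

\section{Preliminaries}

\paragraph*{Computational Complexity}
Hardness and completeness refer to polynomial-time many-one reductions. A
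\emph{clause} is a set of literals, read as their disjunction, and a set of
clauses is read as their conjunction. Thus the empty clause is false and the
empty set of clauses is true. The following problem is
$\PSPACE$-complete~\cite{SM73,Sto76}.

\problemdef{$\QBF$.}{A formula $\Phi=Q_1x_1\cdots Q_nx_n\,\chi$, where $n\ge1$,
$Q_i\in\{\exists,\forall\}$, and $\chi$ is a non-empty set of clauses over the
distinct variables $x_1,\dots,x_n$.}{Is $\Phi$ true?}

\paragraph*{Traces and Teams}
Our definitions are those of~\cite{KMVZ24}. Fix a countably infinite set $\ap$ of
propositions. A \emph{trace} is an infinite sequence $t=t(0)t(1)\cdots$ of subsets
of $\ap$, and a \emph{team} is a set of traces. We write $t[k,\infty)$ for
$t(k)t(k+1)\cdots$ and $T[k,\infty)$ for $\{\,t[k,\infty)\mid t\in T\,\}$. A
\emph{finite team encoding} $\mathcal T$ is a finite set of pairs $(t_0,t_1)$ of
finite words whose letters are finite subsets of $\ap$, with $t_1$ non-empty. It
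stands for the team
$\eval{\mathcal T}=\{\,t_0t_1^\omega\mid(t_0,t_1)\in\mathcal T\,\}$.

\paragraph*{Linear Temporal Logic}
With $p\in\ap$, formulae are generated by
\[
 \varphi\Coloneqq p\mid\lnot p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid
 \X\varphi\mid\varphi\U\varphi\mid\varphi\R\varphi .
\]
We abbreviate $p\lor\lnot p$ by $\top$, $p\land\lnot p$ by $\bot$,
$\top\U\varphi$ by $\F\varphi$, and $\bot\R\varphi$ by $\G\varphi$.

\section{Team Semantics for LTL}

In TeamLTL, satisfaction of a formula by a team $T$ is defined by
\[
\begin{array}{lcl}
T\models p &\text{iff}& p\in t(0)\text{ for all }t\in T,\\
T\models\lnot p &\text{iff}& p\notin t(0)\text{ for all }t\in T,\\
T\models\psi\land\theta &\text{iff}& T\models\psi\text{ and }T\models\theta,\\
T\models\psi\lor\theta &\text{iff}& T_1\models\psi\text{ and }T_2\models\theta
   \text{ for some }T_1,T_2\text{ with }T_1\cup T_2=T,\\
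T\models\X\psi &\text{iff}& T[1,\infty)\models\psi,\\
T\models\psi\U\theta &\text{iff}& \exists k\ge0\,\bigl(T[k,\infty)\models\theta
   \text{ and }\forall j<k\colon T[j,\infty)\models\psi\bigr),\\
T\models\psi\R\theta &\text{iff}& \forall k\ge0\,\bigl(T[k,\infty)\models\theta
   \text{ or }\exists j<k\colon T[j,\infty)\models\psi\bigr).
\end{array}
\]
Every team satisfies $\top$, and the empty team is the only one that satisfies
$\bot$. It follows that $T\models\F\psi$ iff $T[k,\infty)\models\psi$ for some
$k$, and that $T\models\G\psi$ iff $T[k,\infty)\models\psi$ for all $k$. (For
$T=\emptyset$, both sides of the last equivalence say $\emptyset\models\psi$.)

We need one elementary property of the semantics.

\begin{proposition}\label{prop:filter}
$T\models p\lor\psi$ if and only if $\{\,t\in T\mid p\notin t(0)\,\}\models\psi$.
\end{proposition}
\begin{proof}
Satisfaction is \emph{downward closed}: if $T\models\varphi$ and $T'\subseteq T$,
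then $T'\models\varphi$. This follows by induction on $\varphi$. Literals and
$\land$ are immediate, for $\lor$ we intersect both parts of the split with $T'$,
and for $\X,\U,\R$ we use $T'[k,\infty)\subseteq T[k,\infty)$.

Now, a split witnessing $T\models p\lor\psi$ must put every $t$ with
$p\notin t(0)$ into the part that satisfies $\psi$, so downward closure gives
``only if''. For ``if'', split $T$ according to whether $p\in t(0)$.
\end{proof}

The problem to be classified is the following.

\problemdef{$\PC$.}{A finite team encoding $\mathcal T$ together with a formula
$\varphi$.}{Is $\varphi$ satisfied by $\eval{\mathcal T}$?}

\section{Complexity Results for TeamLTL}\label{sec:ltl}

We begin with the lower bound.

\begin{lemma}\label{lem:hard}
$\PC$ is $\PSPACE$-hard, even for teams of traces of period two and formulae
built from propositions by $\lor$, $\F$, and $\G$.
\end{lemma}
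\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\chi$ be an instance of $\QBF$, and regard its
variables as propositions. For a clause $C$ and a set $S\subseteq\chi$, put
\[
 C^0\coloneqq\{\,x_i\mid\lnot x_i\in C\,\},\qquad
 C^1\coloneqq\{\,x_i\mid x_i\in C\,\},\qquad
 T_S\coloneqq\{\,(C^0C^1)^\omega\mid C\in S\,\}.
\]
Thus $x_i\in C^b$ means that setting $x_i$ to $b$ makes a literal of $C$ true.
Define
\[
 \varphi_{n+1}\coloneqq\bot,\qquad
 \varphi_i\coloneqq
 \begin{cases}
  \F(x_i\lor\varphi_{i+1})&\text{if }Q_i=\exists,\\
  \G(x_i\lor\varphi_{i+1})&\text{if }Q_i=\forall.
 \end{cases}
\]
The reduction outputs $\varphi_1$ and the encoding
$\{\,(\varepsilon,C^0C^1)\mid C\in\chi\,\}$ of $T_\chi$, which takes polynomial
time. Replacing $x_n\lor\bot$ by the equivalent $x_n$ gives the stated form.

For correctness, let $\Phi_i(S)$ be the closed formula with prefix
$Q_ix_i\cdots Q_nx_n$ whose matrix is $S$ with all literals over
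$x_1,\dots,x_{i-1}$ deleted. Let
$S_{i,b}\coloneqq\{\,C\in S\mid x_i\notin C^b\,\}$ consist of the clauses that
remain to be satisfied after setting $x_i$ to $b$. We show by downward induction
on $i$ that
\begin{equation}\label{eq:claim}
 T_S[k,\infty)\models\varphi_i\iff\Phi_i(S)\text{ is true}
 \qquad\text{for all }S\subseteq\chi\text{ and }k\ge0 .
\end{equation}

\emph{Induction Basis.} For $i=n+1$, both sides say that $S=\emptyset$.

\emph{Induction Step.} For $i\le n$, and for either quantifier $Q_i$,
\begin{align*}
 T_S[k,\infty)\models\varphi_i
 &\iff Q_i\,j\ge k\colon\ T_S[j,\infty)\models x_i\lor\varphi_{i+1}\\
 &\iff Q_i\,j\ge k\colon\ T_{S_{i,\,j\bmod2}}[j,\infty)\models\varphi_{i+1}\\
 &\iff Q_i\,b\in\{0,1\}\colon\ \Phi_{i+1}(S_{i,b})\text{ is true}\\
 &\iff \Phi_i(S)\text{ is true}.
\end{align*}
The first line is the semantics of $\F$ and $\G$. The second is
Proposition~\ref{prop:filter}, since the trace of $C$ has the letter
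$C^{j\bmod2}$ at time $j$. The third is the induction hypothesis together with
the fact that both parities occur among the $j\ge k$. The fourth expands the
quantifier $Q_ix_i$: substituting $b$ for $x_i$ makes the clauses outside
$S_{i,b}$ true and falsifies any literal over $x_i$ in the others.

With $i=1$, $S=\chi$, and $k=0$, claim~\eqref{eq:claim} says that
$T_\chi\models\varphi_1$ iff $\Phi$ is true.
\end{proof}

\begin{example}
The matrix $(x\lor y)\land(\lnot x\lor\lnot y)$ yields the traces
$(\emptyset\{x,y\})^\omega$ and $(\{x,y\}\emptyset)^\omega$. At any time, the
disjunct $x$ can remove only one of them, and the other shows $y$ at every second
step. So the team satisfies $\G(x\lor\F y)$ but not $\F(x\lor\G y)$.
Correspondingly, the matrix is true under $\forall x\exists y$ and false under
$\exists x\forall y$.
\end{example}

For the upper bound, we evaluate the semantics recursively, as in~\cite{KMVZ24}.

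\begin{lemma}\label{lem:member}
$\PC$ can be decided in polynomial space.
\end{lemma}
\begin{proof}
Let $V$ be the disjoint union of the sets of positions of the words $t_0t_1$ with
$(t_0,t_1)\in\mathcal T$. Let $s\colon V\to V$ send each position to the next one,
and the last position of $t_1$ back to the first position of $t_1$. Iterating $s$
from $v$ spells a trace $t_v$, so each $P\subseteq V$ represents a team
$\eval P\coloneqq\{\,t_v\mid v\in P\,\}$. The initial positions represent
$\eval{\mathcal T}$, and $\eval{s(P)}=\eval P[1,\infty)$. The procedure
$\chk(P,\varphi)$ decides $\eval P\models\varphi$ by cases on $\varphi$.
\begin{itemize}
\item A literal: inspect the letters at the positions in $P$.
\item $\psi\land\theta$: accept iff $\chk(P,\psi)$ and $\chk(P,\theta)$ accept.
\item $\psi\lor\theta$: accept iff $\chk(P_1,\psi)$ and $\chk(P_2,\theta)$ accept
 for some $P_1,P_2$ with $P_1\cup P_2=P$.
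\item $\X\psi$: return $\chk(s(P),\psi)$.
\item $\psi\U\theta$: repeat the following $2^{|V|}$ times, and then reject.
 Accept if $\chk(P,\theta)$ accepts; otherwise reject if $\chk(P,\psi)$ rejects;
 otherwise replace $P$ by $s(P)$.
\item $\psi\R\theta$: as for $\U$, with ``accept'' and ``reject'' exchanged
 throughout.
\end{itemize}
The case $\lor$ covers every split $\eval P=T_1\cup T_2$, by taking
$P_i=\{\,v\in P\mid t_v\in T_i\,\}$. Without the bound on the number of rounds,
the two loops follow the semantics exactly, where running forever means that
$\psi\U\theta$ fails or that $\psi\R\theta$ holds, respectively. As $V$ has
$2^{|V|}$ subsets, every set in the sequence $P,s(P),s(s(P)),\dots$ occurs among
its first $2^{|V|}$ terms. So a loop that survives $2^{|V|}$ rounds would run
forever, and the procedure is correct.

The recursion depth is at most the size of $\varphi$. Each call stores a
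subformula, a constant number of subsets of $V$, and a counter with $|V|+1$ bits.
Hence polynomial space suffices.
\end{proof}

The two lemmas together give the theorem of Krebs et al.

\begin{theorem}\label{thm:main}
Under polynomial-time many-one reductions, $\PC$ is complete for $\PSPACE$.
\end{theorem}

\begin{remark}
Unless $\mathrm{NP}=\PSPACE$, the instances in Lemma~\ref{lem:hard} cannot lose an
operator or have their period lowered. Without $\G$, the problem is in NP: guess a
split for each $\lor$ and a shift in $\{0,1\}$ for each $\F$. Without $\lor$, only
the teams $T$ and $T[1,\infty)$ arise, so bottom-up evaluation takes polynomial
time. Without $\F$, a team satisfies a formula iff all its singleton subteams do.
(This is an induction: for $\lor$, send each trace to a disjunct that it
satisfies, and for $\G$, swap two universal quantifiers.) A singleton gives rise
to at most three teams, so polynomial time suffices again. Finally, on traces of
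period one, $\F$ and $\G$ can be deleted, which leads back to the previous case.
\end{remark}

\section{Team Semantics for CTL}\label{sec:ctlsem}

We now recall TeamCTL~\cite{KMVZ24}. Its formulae are those of LTL with each
temporal operator preceded by $\E$ or $\A$. A \emph{Kripke structure}
$\mathcal K=(W,R,\eta)$ is a finite directed graph in which each world $w$ has at
least one successor and a finite label $\eta(w)\subseteq\ap$. Teams are now
multisets of worlds. As in~\cite{KMVZ24}, their elements carry distinct indices,
so a finite team is a tuple $T\in W^I$ for a finite set $I$.

Make $W^I$ a graph by drawing an edge from $T$ to $T'$ if $(T(i),T'(i))\in R$ for
all $i\in I$. A \emph{run} from $T$ is an infinite path $T_0T_1\cdots$ in this
graph with $T_0=T$. A run amounts to a choice of one path of $\mathcal K$ for each
member of $T$, which is called a $T$-compatible function in~\cite{KMVZ24}.

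A team satisfies a literal if all its worlds do, and $\land$ has its usual
meaning. It satisfies $\psi\lor\theta$ if $I$ is the disjoint union of two sets
such that the restrictions of $T$ to them satisfy $\psi$ and $\theta$,
respectively. A run satisfies $\X\psi$, $\psi\U\theta$, or $\psi\R\theta$ if the
corresponding condition for TeamLTL holds with each $T[k,\infty)$ replaced by
$T_k$. The quantifiers $\E$ and $\A$ range over the runs from $T$.

\problemdef{$\MC$.}{A Kripke structure $\mathcal K$, a finite team $T$ listed
element by element, and a TeamCTL-formula $\varphi$.}{Is $\varphi$ satisfied by
$T$ in $\mathcal K$?}

\section{Complexity Results for TeamCTL}\label{sec:ctl}

The lower bound requires no new construction and no branching.

\begin{lemma}\label{lem:ctlhard}
$\MC$ is $\PSPACE$-hard, even on disjoint unions of cycles of length two.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem:hard}, take the worlds
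$(C,b)\in\chi\times\{0,1\}$, where $(C,b)$ has the label $C^b$ and the single
successor $(C,1-b)$. Take the team $((C,0))_{C\in\chi}$, and replace $\F$ by
$\E\F$ and $\G$ by $\A\G$ in $\varphi_1$. Every team of this structure has exactly
one run, so $\E$ and $\A$ make no choice. The proofs of
Proposition~\ref{prop:filter} and of~\eqref{eq:claim} therefore apply unchanged,
with restrictions of tuples as subteams and with $((C,k\bmod2))_{C\in S}$ in place
of $T_S[k,\infty)$.
\end{proof}

Like the algorithm of~\cite{KMVZ24}, the upper bound uses Savitch's midpoint
recursion~\cite{Sav70}. We work deterministically, so that the universal operators
can be handled by complementation.\footnote{Working with tuples also avoids the
successor test for unordered multisets in~\cite{KMVZ24}. That test asks only for
equal cardinalities and for a successor, respectively a predecessor, of each
element. It wrongly accepts the multisets $a,a,b$ and $a,b,b$ when all edges are
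loops. Asking for a perfect matching repairs it.}

\begin{lemma}\label{lem:ctlmember}
$\MC$ can be decided in polynomial space.
\end{lemma}
\begin{proof}
We decide whether $T\in W^I$ satisfies $\varphi$ by recursion on $\varphi$.
Literals and $\land$ are immediate. For $\lor$ we enumerate the partitions of $I$,
and for $\E\X$ and $\A\X$ the successors of $T$ in $W^I$.

For until and release with arguments $\psi$ and $\theta$, let $Y,Z\subseteq W^I$
be the sets of teams satisfying $\psi$ and $\theta$, respectively. These sets are
not stored; membership is tested by recursive calls. Write $S\leadsto_Y S'$ if
there is a path from $S$ to $S'$, possibly of length zero, all of whose edges
start in $Y$. The graph is finite, and every finite path extends to a run. Hence
\begin{itemize}
\item $T$ satisfies $\E[\psi\U\theta]$ iff $T\leadsto_Y S$ for some $S\in Z$;
\item $T$ satisfies $\E[\psi\R\theta]$ iff $T\leadsto_Z S$ for some $S\in Z$ that
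 lies in $Y$ or has a successor $S'$ with $S'\leadsto_Z S$.
\end{itemize}
The second item holds because a run satisfies $\psi\R\theta$ iff it stays in $Z$
up to and including a visit to $Y$, or stays in $Z$ forever. Moreover, a run
violates the until condition for $(Y,Z)$ iff it meets the release condition for
$(W^I\setminus Y,W^I\setminus Z)$, and vice versa. So $\A[\psi\U\theta]$ and
$\A[\psi\R\theta]$ are decided by negating the second and the first test,
respectively, applied to the complements.

It remains to decide $\leadsto$. A path of length at most $2^d$ consists of two
paths of length at most $2^{d-1}$, and we try all midpoints in turn. Starting from
$d=\lceil|I|\log_2|W|\rceil$, this stores $O(d+1)$ tuples and makes one membership
test at a time. Thus each level of the recursion on $\varphi$ adds space bounded
by a fixed polynomial in the input size, and the number of levels is at most the
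size of $\varphi$.
\end{proof}

This recovers the corresponding result of~\cite{KMV15,KMVZ24}.

\begin{theorem}
Under polynomial-time many-one reductions, $\MC$ is complete for $\PSPACE$.
\end{theorem}

\section{Conclusions}

Path checking for TeamLTL and model checking for TeamCTL are $\PSPACE$-hard for
one and the same reason. A team can hold the clauses that are still unsatisfied,
while the temporal operators quantify over a common clock with two phases.

Our reduction uses one proposition and one level of temporal nesting per variable.
It therefore says nothing about fragments in which either quantity is bounded, and
these are a natural subject for future work. We also do not address the question
left open in~\cite{KMVZ24} of the complexity of TeamLTL model checking for the
possibly infinite team of all traces of a Kripke structure.

\end{document}
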